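\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[2]{\lVert #1 \rVert_{#2}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the isomorphism property of stable solutions to a stationary mean field game system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berry, Ley and Silva wrote a stationary mean field game system as an equation $F(u,m)=0$ in a Banach space and showed that the differential of $F$ is an isomorphism at every stable solution. We give a short proof of this theorem that uses no elliptic regularity theory. One substitution in the linearized system and one geometric series replace the Fokker-Planck estimates and the dimension-dependent bootstrap of the original argument. As applications, we remove a monotonicity assumption from the result in H\"older spaces and give a brief derivation of the finite element error estimate.
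\end{abstract}

{\small
\noindent\emph{2020 Mathematics subject classification.} 35J47, 35Q89, 65N30.\\
\emph{Keywords and phrases.} Mean field games, stable solutions, heat kernel, finite element method.}

\section{Introduction}

Mean field games (MFG), which go back to Lasry-Lions \cite{LL} and Huang-Malham\'e-Caines \cite{HMC}, describe equilibria among a continuum of identical players. When the coupling is not monotone there may be several equilibria, and these have to be studied locally. For this purpose Briani and Cardaliaguet \cite{BC} singled out the \emph{stable solutions}, at which the linearized system has only the trivial solution. Berry, Ley and Silva \cite{BLS} developed the numerical analysis of such solutions for the system
\begin{equation}\label{eq:mfg}
\begin{cases}
-\Delta u+\frac12|Du|^2+\lambda u=f(m) & \text{in }\TT^d,\\
-\Delta m-\diver(mDu)+\lambda m=\lambda m_0 & \text{in }\TT^d.
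\end{cases}
\end{equation}
Here $\lambda>0$, $f\in C^1_b(\RR)$, and $m_0\in C^{0,\alpha}(\TT^d)$ is a probability density, with $\alpha\in(0,1)$.

Their main result \cite[Theorem 3.2]{BLS} concerns a mapping $F=I+T\circ G$, acting on a Banach space $X\subset H^1\times L^2$, whose zeros solve \eqref{eq:mfg}. It states that $dF[u,m]$ is an isomorphism whenever $(u,m)$ is stable. Their results on perturbations, finite elements and Newton's method are deduced from it. By the Fredholm alternative, only injectivity is at issue. Stability excludes nonzero \emph{classical} solutions to the linearized system, whereas the kernel of $dF[u,m]$ consists of \emph{weak} solutions, so the work lies in showing that weak solutions are classical.

In \cite[Lemmas 2.2 and 2.7]{BLS} this is done by a bootstrap. It relies on uniqueness and $W^{1,p}$ estimates for Fokker-Planck equations, on Calder\'on-Zygmund and Schauder estimates, and on the Sobolev and Morrey embeddings. The cases $d\le2$, $d\in\{3,4\}$ and $d\ge5$ are treated separately, the last one by an iteration on the exponents. The approach has since been extended to less regular Hamiltonians \cite{BLS2}, to time-dependent systems \cite{B}, and to games of controls \cite{Z}. In \cite{B,Z} stability is defined directly in terms of weak or mild solutions, so that this step becomes part of the hypothesis.

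\medskip
Our proof keeps the framework of \cite{BLS} and its use of the Fredholm alternative, and it dispenses with all the other tools just listed. It rests on two observations. First, the only second order coupling in the linearized system can be eliminated by inserting the first equation into the second. The system then reads
\[
-\Delta w=Bw,
\]
with $B$ of first order. Second, if $P_t$ denotes the heat semigroup, this equation gives
\[
w=P_\tau w+Nw,\qquad N=\int_0^\tau P_tB\,dt .
\]
For small $\tau$, the operator $N$ is a contraction both on $H^1$ and on $C^1$, and $P_\tau w$ is smooth. Hence $w=\sum_k N^kP_\tau w$ is of class $C^1$ and $\Delta w$ is continuous, whatever the dimension. Gaining regularity from an operator that contracts in two spaces is a known device, called regularity lifting by Chen and Li \cite{CL}. The heat kernel bounds that we need are classical, and similar ones are used in \cite{Z} for a parabolic system.

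\medskip
One point of the statement needs care. Theorem 3.2 of \cite{BLS} is stated for $f\in C^1_b(\RR)$, but the lemma on which it rests assumes $f\in C^{1,1}_{\loc}(\RR)$ as well. We prove it for every $f\in C^1_b(\RR)$, calling a solution classical when all the terms of the equations are continuous functions. If $f'$ is locally H\"older continuous, and so in every case covered by the proof in \cite{BLS}, we show that this is the same as being of class $C^2$. For general $f\in C^1_b(\RR)$, we show that the theorem would be false if classical were taken to mean $C^2$.

\medskip
Section~\ref{sec:lin} deals with the linearized system, and Section~\ref{sec:isom} completes the proof of the theorem. The rest of the paper is not needed for that proof. Section~\ref{sec:app} gives two applications, to H\"older spaces and to finite elements, and Appendix~\ref{sec:counter} contains the counterexample just mentioned.

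\paragraph{Notations}
Unless a domain is indicated, function spaces are taken on $\TT^d=\RR^d/\ZZ^d$, and the same symbol serves for scalar and vector valued functions. We write $[\,\cdot\,]_\theta$ for the H\"older seminorm and set $C^{k,0}=C^k$. The space $C^1_b(\RR)$ consists of the $C^1$ functions that are bounded together with their derivative. The operator $S=(-\Delta+\lambda)^{-1}$ is defined on all distributions on $\TT^d$: it divides the $k$-th Fourier coefficient by $4\pi^2|k|^2+\lambda$.

\section{The linearized system}\label{sec:lin}

\subsection{A regularity lemma}

For $t>0$ and a periodic function $g$, set
\[
P_tg(x)=\int_{\RR^d}p_t(y)g(x-y)\,dy,\qquad p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)} .
\]
Let $\theta\in[0,1)$. We have $\int p_t=1$ and, by scaling, $\int|Dp_t|=Ct^{-1/2}$. Since the norms of $L^2$ and $C^{0,\theta}$ are translation invariant, it follows that, for $0<t\le1$,
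\begin{equation}\label{eq:heat1}
\norm{P_tg}{H^1}\le Ct^{-1/2}\norm{g}{L^2},\qquad
\norm{P_tg}{C^{1,\theta}}\le Ct^{-1/2}\norm{g}{C^{0,\theta}} .
\end{equation}
Since $\int D^2p_t=0$, scaling also gives
\begin{equation}\label{eq:heat2}
|D^2P_tg(x)|=\Big|\int_{\RR^d}D^2p_t(y)\big(g(x-y)-g(x)\big)\,dy\Big|\le Ct^{\theta/2-1}[g]_\theta .
\end{equation}

\begin{lem}\label{lem:reg}
Let $\theta\in[0,1)$ and $Bw=A_0w+\sum_{i=1}^dA_i\partial_iw$, where $A_0,\dots,A_d$ are square matrices with entries in $C^{0,\theta}$. If $w\in H^1$ satisfies $-\Delta w=Bw$ in the sense of distributions, then $w\in C^{1,\theta}$ and $\Delta w\in C^{0,\theta}$. If $\theta>0$, then $w\in C^2$.
\end{lem}

\begin{proof}
Integrating $\partial_tP_tw=P_t\Delta w=-P_tBw$ over $(0,\tau)$, with $\tau\le1$, we get
\begin{equation}\label{eq:split}
w=P_\tau w+Nw,\qquad\text{where}\quad Nz:=\int_0^\tau P_tBz\,dt .
\end{equation}
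The operator $B$ is bounded from $H^1$ to $L^2$ and from $C^{1,\theta}$ to $C^{0,\theta}$. By \eqref{eq:heat1}, the norm of $N$ is therefore at most $C\sqrt\tau$, both on $H^1$ and on $C^{1,\theta}$. Fix $\tau$ such that $C\sqrt\tau<1$. Inverting $I-N$ on $H^1$, we find
\[
w=\sum_{k\ge0}N^kP_\tau w .
\]
As $P_\tau w$ is smooth, this series also converges in $C^{1,\theta}$. Thus $w\in C^{1,\theta}$ and $-\Delta w=Bw\in C^{0,\theta}$. If $\theta>0$, then \eqref{eq:heat2} shows that the integral defining $Nw$ converges in $C^2$, and $w\in C^2$ by \eqref{eq:split}.
\end{proof}

\subsection{Stable solutions}

Let $f\in C^1_b(\RR)$ and let $(u,m)\in C^{2,\alpha}\times C^{2,\alpha}$ solve \eqref{eq:mfg}. Linearizing at $(u,m)$ leads to
\begin{equation}\label{eq:lin}
\begin{cases}
-\Delta v+Du\cdot Dv+\lambda v=f'(m)\rho & \text{in }\TT^d,\\
-\Delta\rho+\lambda\rho=\diver(\rho Du+mDv) & \text{in }\TT^d.
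\end{cases}
\end{equation}
A \emph{weak solution} is a pair $(v,\rho)\in H^1\times L^2$ satisfying \eqref{eq:lin} in the sense of distributions. It is \emph{classical} if $v,\rho\in C^1$ and $\Delta v,\Delta\rho\in C^0$. In that case every term of \eqref{eq:lin} is continuous and the equations hold at every point.

\begin{defi}[Stable solutions, \cite{BC,BLS}]\label{def:stable}
The solution $(u,m)$ is \emph{stable} if \eqref{eq:lin} has no classical solution other than $(0,0)$.
\end{defi}

\begin{prop}\label{prop:reg}
Every weak solution to \eqref{eq:lin} is classical. If $f'$ is locally H\"older continuous, then every weak solution belongs to $C^2\times C^2$.
\end{prop}

\begin{proof}
Let $w=(v,\rho)$ be a weak solution. The first equation gives $\Delta v\in L^2$. The second gives $\rho=S\diver g$ with $g=\rho Du+mDv\in L^2$, so that $\rho\in H^1$ by Parseval's identity. We may thus expand the divergence and replace $\Delta v$ by its value from the first equation:
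\begin{equation}\label{eq:diag}
\begin{aligned}
-\Delta v&=f'(m)\rho-Du\cdot Dv-\lambda v=:B_1w,\\
-\Delta\rho&=Du\cdot D\rho+(\Delta u-\lambda)\rho+Dm\cdot Dv-mB_1w .
\end{aligned}
\end{equation}
The right-hand sides are of first order in $w$ with continuous coefficients, and Lemma~\ref{lem:reg} applies with $\theta=0$. If $f'$ is locally H\"older continuous, then all the coefficients are H\"older continuous, and the lemma applies with some $\theta>0$.
\end{proof}

\begin{rem}\label{rem:classical}
When $f'$ is locally H\"older continuous, it is therefore enough to test stability on $C^2\times C^2$. When $f\in C^{1,1}_{\loc}(\RR)$ we can take $\theta=\alpha$, so that $\Delta v,\Delta\rho\in C^{0,\alpha}$. The Schauder estimate for the Laplacian \cite[Chapter 4]{GT},
\begin{equation}\label{eq:schauder}
S\in\cL(C^{0,\beta},C^{2,\beta})\quad\text{for }0<\beta<1,
\end{equation}
then gives $(v,\rho)\in C^{2,\alpha}\times C^{2,\alpha}$. This is \cite[Lemma 2.7]{BLS}, and stability may then be tested on this smaller space.
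\end{rem}

\section{Reformulation and isomorphism property}\label{sec:isom}

Following \cite{BLS}, we set
\[
G(v,\rho)=\Big(\tfrac12|Dv|^2-f(\rho),\,-\diver(\rho Dv)-\lambda m_0\Big),\qquad
T(\xi,\zeta)=(S\xi,S\zeta),\qquad F=I+T\circ G,
\]
so that \eqref{eq:mfg} reads $F(u,m)=0$. The functional setting is also that of \cite{BLS}.
\begin{itemize}
\item[\textbf{(H)}] The Banach spaces $X$ and $Z$ satisfy $G(X)\subset Z$ and $T(Z)\subset X$, and there are continuous embeddings
\[
C^{2,\alpha}\times C^{2,\alpha}\subset X\subset H^1\times L^2,\qquad Z\subset L^1\times(W^{1,\infty})' .
\]
\end{itemize}
We use the Fredholm alternative in the following form \cite[Theorem 6.6]{Br}: if $K$ is a compact operator on a Banach space and $I+K$ is injective, then $I+K$ is an isomorphism.

\begin{thm}[Isomorphism property, {\cite[Theorem 3.2]{BLS}}]\label{thm:isom}
Let $f\in C^1_b(\RR)$ and assume \textup{\textbf{(H)}}. Suppose that $G\colon X\to Z$ is of class $C^1$ and that $T\in\cL(Z,Y)$ for some Banach space $Y$ compactly embedded in $X$. Then $F\colon X\to X$ is of class $C^1$, with $dF=I+T\circ dG$, and $dF[u,m]$ is an isomorphism of $X$ at each stable solution $(u,m)\in C^{2,\alpha}\times C^{2,\alpha}$ to \eqref{eq:mfg}.
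\end{thm}

\begin{proof}
The first assertion is the chain rule. Convergence in $Z$ implies convergence in the sense of distributions, so $dG[u,m](v,\rho)$ can be computed by differentiating $G(u+tv,m+t\rho)$ at $t=0$ in that sense. Using dominated convergence for the term containing $f$, we obtain $dF[u,m]=I+K$, where
\begin{equation}\label{eq:K}
K(v,\rho)=T\big(Du\cdot Dv-f'(m)\rho,\,-\diver(\rho Du+mDv)\big).
\end{equation}
If $(v,\rho)\in X$ lies in the kernel of $I+K$, then applying $-\Delta+\lambda$ shows that it is a weak solution to \eqref{eq:lin}. It is classical by Proposition~\ref{prop:reg}, hence zero by stability. Finally, $K=T\circ dG[u,m]$ is bounded from $X$ to $Y$, hence compact on $X$, and the Fredholm alternative applies.
\end{proof}

Without some regularity of $f'$ beyond continuity, classical solutions cannot be replaced by $C^2$ solutions in Definition~\ref{def:stable}. This follows from the next result, proved in Appendix~\ref{sec:counter}.

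\begin{prop}\label{prop:counter}
Let $d=2$ and $\lambda=4\pi^2$. There exist $f\in C^1_b(\RR)$, a probability density $m_0\in C^{0,\alpha}$, and a solution $(u,m)\in C^{2,\alpha}\times C^{2,\alpha}$ to \eqref{eq:mfg}, such that \eqref{eq:lin} has a nonzero solution in $C^1\times C^1$ but none in $C^2\times C^2$.
\end{prop}

For these data, $dF[u,m]$ is not injective on $X=W^{1,4}\times L^4$, although this space meets the assumptions of Theorem~\ref{thm:isom} (see Section~\ref{sec:fem}).

\section{Applications}\label{sec:app}

\subsection{H\"older spaces without monotonicity}

The operator $K$ in \eqref{eq:K} is not compact on $C^{2,\alpha}\times C^{2,\alpha}$. This space is handled in \cite[Theorem 3.5]{BLS} by a separate Leray-Schauder argument, which requires $f'\ge0$. Isolating the term $m\Delta v$ once more, we see that stability is enough.

\begin{thm}\label{thm:holder}
Let $f\in C^1_b(\RR)\cap C^{1,1}_{\loc}(\RR)$, let $(u,m)\in C^{2,\alpha}\times C^{2,\alpha}$ be a stable solution to \eqref{eq:mfg}, and let $0<\gamma\le\beta\le\alpha$. Then $I+K$ is an isomorphism of $X=C^{2,\beta}\times C^{2,\gamma}$.
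\end{thm}

\begin{proof}
Write $I+K=J+K_0$, where
\[
J(v,\rho)=\big(v,\rho-S(m\Delta v)\big),\qquad
K_0(v,\rho)=T\big(Du\cdot Dv-f'(m)\rho,\,-\diver(\rho Du)-Dm\cdot Dv\big).
\]
By \eqref{eq:schauder}, $J$ is bounded on $X$, and its inverse is obtained by changing the sign in front of $S$. Also by \eqref{eq:schauder}, $K_0$ is bounded from $C^{1,\alpha}\times C^{1,\alpha}$ to $X$, so it is compact on $X$ by the Arzel\`a-Ascoli theorem. Since $I+K$ is injective by Proposition~\ref{prop:reg}, the Fredholm alternative applies to $I+J^{-1}K_0$.
\end{proof}

\begin{rem}
If moreover $f\in C^2(\RR)$, then $\rho\mapsto f(\rho)$ is of class $C^1$ on the Banach algebra $C^1(\TT^d)$. The other terms of $G\colon X\to C^{0,\beta}\times C^{0,\gamma}$ are constant or bounded quadratic. Hence $F$ is of class $C^1$ on $X$ and $dF[u,m]=I+K$ is invertible. These are the hypotheses of the inverse function theorem and of the local convergence theorem for Newton's method. In particular, the assumption $f'\ge0$ can be dropped from \cite[Theorem 5.10]{BLS}.
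\end{rem}

\subsection{Finite element approximation}\label{sec:fem}

Let $d\le3$, let $p,q\in(3,6)$ satisfy $1/p+1/q=1/2$, and take
\[
X=W^{1,p}\times L^q,\qquad Y=W^{2,p/2}\times H^1,\qquad Z=L^{p/2}\times H^{-1}.
\]
These spaces meet the assumptions of Theorem~\ref{thm:isom} for every $f\in C^1_b(\RR)$. Indeed, $T\in\cL(Z,Y)$ because $S\in\cL(L^r,W^{2,r})$ for $1<r<\infty$ \cite[Chapter 9]{GT}, and $Y$ is compactly embedded in $X$ because $p>d$ and $q<6$. The quadratic terms of $G$ are bounded by H\"older's inequality. Finally, if $1/s=2/p-1/q>0$, then $\rho\mapsto f'(\rho)$ is continuous from $L^q$ to $L^s$ by dominated convergence, so $\rho\mapsto f(\rho)$ is of class $C^1$ from $L^q$ to $L^{p/2}$.

Let $V_h$ be the space of continuous piecewise affine functions on a quasi-uniform periodic triangulation of size $h$. Let $R_h$ be the orthogonal projection of $H^1$ onto $V_h$ for the scalar product $\int(Dv\cdot D\phi+\lambda v\phi)\,dx$, acting componentwise on pairs. With $T_h=R_hT$, the Galerkin approximation of \eqref{eq:mfg} consists in finding a zero of $F_h=I+T_h\circ G$. For $r\in\{2,p\}$ and small $h$, we use the standard bounds
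\begin{equation}\label{eq:ritz}
\norm{R_hv}{W^{1,r}}\le C\norm{v}{W^{1,r}},\qquad
\norm{v-R_hv}{W^{1,r}}\le Ch\norm{v}{C^2}.
\end{equation}
The first is the Rannacher-Scott estimate (\cite{RS}, \cite[Theorem 8.5.3]{BS}), which we take in its periodic form, as is done in \cite[Section 5.2]{BLS}. The second follows from the first by comparison with the Lagrange interpolant.

The next result contains \cite[Theorem 5.4]{BLS}, where $f\in W^{2,\infty}(\RR)$ and the rate is $h^\sigma$ with $\sigma<2/3$. Quasi-optimal estimates for related systems are already known \cite{OS,BLS2}, and the fixed point argument below is that of Brezzi-Rappaz-Raviart \cite{BRR}.

\begin{thm}\label{thm:fem}
Let $f\in C^1_b(\RR)$ and let $x=(u,m)\in C^{2,\alpha}\times C^{2,\alpha}$ be a stable solution to \eqref{eq:mfg}. There exist $\delta,C>0$ such that, for all small $h$, the mapping $F_h$ has exactly one zero $x_h$ with $\norm{x_h-x}{X}\le\delta$. It lies in $V_h\times V_h$, the operator $dF_h[x_h]$ is an isomorphism of $X$, and $\norm{x_h-x}{X}\le Ch$.
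\end{thm}

\begin{proof}
By \eqref{eq:ritz} and density, $I-R_h\to0$ uniformly on compact subsets of $W^{1,p}$ and of $H^1$. The operator $S$ is compact from $L^{p/2}$ to $W^{1,p}$ and from $L^{q'}$ to $H^1$, where $1/q+1/q'=1$. So $(I-R_h)S\to0$ in $\cL(L^{p/2},W^{1,p})$ and in $\cL(L^{q'},H^1)$. As $(I-R_h)S$ is symmetric, it also tends to zero in $\cL(H^{-1},L^q)$. Thus $T_h\to T$ in $\cL(Z,X)$.

By Theorem~\ref{thm:isom}, $L=dF[x]$ is invertible. Since $dF_h[y]-L=(T_h-T)dG[y]+T(dG[y]-dG[x])$, there is $\delta>0$ such that, for small $h$,
\[
\norm{I-L^{-1}dF_h[y]}{\cL(X)}\le\tfrac12\qquad\text{whenever }\norm{y-x}{X}\le\delta .
\]
On this ball, $dF_h[y]$ is therefore invertible and $y\mapsto y-L^{-1}F_h(y)$ is $\frac12$-Lipschitz. Moreover $F_h(x)=x-R_hx$ is $O(h)$ in $X$ by \eqref{eq:ritz}. For small $h$ the ball is thus mapped into itself, and the unique fixed point $x_h=-T_hG(x_h)\in V_h\times V_h$ satisfies $\norm{x_h-x}{X}\le2\norm{L^{-1}F_h(x)}{X}\le Ch$.
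\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}

\emph{Step 1: a family of solutions.}
Let $\varphi(x)=\cos(4\pi x_1)\cos(4\pi x_2)$. Let $g$ be the odd, continuous and increasing function on $[-1,1]$ given by $g(s)=1/\log(e/s)$ for $s>0$. For $a$ near $4\lambda$ and small $\varepsilon>0$, set $m=1+\varepsilon\varphi$ and choose $f\in C^1_b(\RR)$ such that
\[
f(1+\varepsilon s)=-a\varepsilon s+\varepsilon^2\int_0^sg(t)\,dt\qquad\text{for }|s|\le1 .
\]
Then $f'(m)=-a+\varepsilon g(\varphi)$. The function $f(m)\in C^1$ depends polynomially on $(a,\varepsilon)$ and vanishes for $\varepsilon=0$. By \eqref{eq:schauder} and the inverse function theorem, the first equation of \eqref{eq:mfg} has a unique small solution $u\in C^{2,\alpha}$. It is continuous in $(a,\varepsilon)$, it vanishes for $\varepsilon=0$, and it is even in $x_1$ by uniqueness. The second equation holds with
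\[
m_0:=m-\lambda^{-1}\diver(Dm+mDu)\in C^{0,\alpha},
\]
which has integral $1$ and is positive for small $\varepsilon$.

\medskip\noindent
\emph{Step 2: choice of $a$.}
The operator $K=K_{a,\varepsilon}$ of \eqref{eq:K} is bounded from $H^1\times L^2$ to $H^2\times H^1$, so it is compact on $H^1\times L^2$. It is norm continuous in $(a,\varepsilon)$, up to $\varepsilon=0$. Since $\lambda=4\pi^2$, the operator $K_{a,0}$ acts on the Fourier mode $k\in\ZZ^2$ by the matrix
\[
\frac1{1+|k|^2}\begin{pmatrix}0&a/\lambda\\ |k|^2&0\end{pmatrix},
\qquad\text{with eigenvalues}\quad\pm\frac{|k|\sqrt{a/\lambda}}{1+|k|^2}.
\]
For $a=4\lambda$, the eigenvalue $-1$ occurs exactly when $|k|=1$, and
\begin{equation}\label{eq:kernel}
\ker(I+K_{4\lambda,0})=\big\{(-2\rho,\rho):\ \rho\in\operatorname{span}\{\cos2\pi x_i,\ \sin2\pi x_i:\ i=1,2\}\big\}.
\end{equation}
Every $K_{a,\varepsilon}$ preserves the subspace of pairs that are odd in $x_1$. On this subspace, $-1$ is an algebraically simple eigenvalue of $K_{4\lambda,0}$, carried by $\sin2\pi x_1$. An isolated simple eigenvalue persists and varies continuously under norm continuous perturbations \cite[Section IV.3.5]{K}. We thus obtain an eigenvalue $\mu(a,\varepsilon)$, which is real because the operators are real, with $\mu(a,0)=-\sqrt{a/(4\lambda)}$. By the intermediate value theorem, for small $\varepsilon$ there is $a_\varepsilon$ such that $\mu(a_\varepsilon,\varepsilon)=-1$, and $a_\varepsilon\to4\lambda$ as $\varepsilon\to0$.

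From now on $a=a_\varepsilon$. Then \eqref{eq:lin} has a nonzero weak solution, which lies in $C^1\times C^1$ by Proposition~\ref{prop:reg}.

\medskip\noindent
\emph{Step 3: if $(v,\rho)\in C^2\times C^2$ solves \eqref{eq:lin}, then $\rho=0$ on $\Sigma=\{\frac18,\frac38,\frac58,\frac78\}^2$.}
Fix $z\in\Sigma$ and, for a function $\psi$, set
\[
M\psi(r)=\int_0^{2\pi}\psi(z+y)\sin2t\,dt,\qquad y=(r\cos t,r\sin t).
\]
The function $V=Mv$ satisfies $V=O(r^2)$ and $V'=O(r)$ by Taylor's formula, because $\sin2t$ is orthogonal to $1$, $\cos t$ and $\sin t$. In polar coordinates,
\[
\frac{M(\Delta v)}r=\frac{V''}r+\frac{V'}{r^2}-\frac{4V}{r^3}=\Big(\frac{V'}r+\frac{2V}{r^2}\Big)' .
\]
Hence $\int_\eta^{1/8}M(\Delta v)\,dr/r$ remains bounded as $\eta\to0$.

On the other hand, $\Delta v+\varepsilon g(\varphi)\rho=Du\cdot Dv+\lambda v+a\rho$ is of class $C^1$, so that
\[
M(\Delta v)(r)=-\varepsilon\rho(z)\,M(g(\varphi))(r)+O(r).
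\]
We have $\varphi(z+y)=\pm\sin(4\pi y_1)\sin(4\pi y_2)$, with a sign depending only on $z$. For $r\le1/8$, this product of sines has the sign of $\sin2t$, and its modulus is at least $r^2$ wherever $|\sin2t|\ge1/2$. Therefore $\pm M(g(\varphi))(r)\ge c\,g(r^2)$ with $c>0$. Since $\int_0^{1/8}g(r^2)\,dr/r=\infty$, we must have $\rho(z)=0$.

\medskip\noindent
\emph{Step 4: conclusion.}
Suppose that \eqref{eq:lin} has a nonzero solution in $C^2\times C^2$ for each $\varepsilon$ in a sequence tending to $0$, and normalize these solutions in $H^1\times L^2$. They are bounded in $H^1\times H^1$ by \eqref{eq:lin}, and then in $H^2\times H^2$ by \eqref{eq:diag}. As $d=2$, a subsequence converges both in $H^1$ and uniformly. Its limit is a nonzero element $(-2\rho,\rho)$ of \eqref{eq:kernel}, and $\rho=0$ on $\Sigma$ by Step 3. But the restrictions to $\Sigma$ of the four functions in \eqref{eq:kernel} are nonzero and pairwise orthogonal, so $\rho=0$, a contradiction. Every sufficiently small $\varepsilon>0$ therefore gives the required example. \qed

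\end{document}
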